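\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\DeclareMathOperator{\Pic}{Pic}

\title[Weak approximation by chords and tangents]
{Weak approximation for cubic hypersurfaces and quartic del Pezzo surfaces by chords and tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tian and Zhang proved that a smooth cubic hypersurface of dimension at least $2$ over a global function field, with a rational point, satisfies weak approximation at the places of good reduction with at least $11$ residue classes. We give a short proof which uses no deformation theory and is valid over every global field. We also recover their two companion theorems, on del Pezzo surfaces of degree $4$ and on cubic hypersurfaces of dimension at least $10$.
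\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $X$ be a smooth projective variety over a global field $K$. One says that $X$ satisfies \emph{weak approximation} at a set of places if $X(K)$ is dense in $\prod_{v\in S}X(K_v)$ for each finite subset $S$ of that set.

For cubic hypersurfaces in many variables, this property is accessible by the circle method \cite{Ski97,BV15}. In small dimension the known arguments are geometric. Swinnerton-Dyer \cite{SD01} treated cubic surfaces with a rational point over number fields, away from finitely many places. Over global function fields, Hu \cite{Hu10} obtained approximation to order zero at good places with at least $11$ residue classes. For surfaces he also obtained full approximation at a single good place, when the constant field has more than $47$ elements and characteristic at least $5$. Tian and Zhang \cite{TZ18} then proved the function field case of the following theorem. Our purpose is to give it a simpler proof.

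\begin{thm}\label{thm:good}
Let $X$ be a smooth cubic hypersurface of dimension $n\geq 2$ over a global field $K$, with $X(K)\neq\emptyset$. Then $X$ satisfies weak approximation at the finite places of good reduction whose residue field has at least $11$ elements.
\end{thm}

As in \cite{TZ18}, \emph{good reduction} at $v$ means that $X_{K_v}$ has a smooth projective model over the valuation ring $\OO_v$ whose closed fiber is again a cubic hypersurface. For a del Pezzo surface of degree $4$, the closed fiber must again be such a surface. The next two statements contain the other two theorems of \cite{TZ18}.

\begin{thm}\label{thm:del}
Let $X$ be a del Pezzo surface of degree $4$ over a global field $K$, with $X(K)\neq\emptyset$. Then $X$ satisfies weak approximation at the finite places of good reduction whose residue field has at least $13$ elements.
\end{thm}

Over number fields, more is known about these surfaces from the work of Salberger and Skorobogatov \cite{SS91}.

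\begin{thm}\label{thm:high}
A smooth cubic hypersurface of dimension $n\geq 10$ over a global field of characteristic different from $2$ and $3$ satisfies weak approximation at the non-real places.
\end{thm}

The proof of Theorem \ref{thm:good} in \cite{TZ18} adapts the method of Hassett and Tschinkel \cite{HT06}. It is an induction on the order of approximation, starting from Hu's result, in which combs are smoothed on iterated blow-ups. It requires N\'eron desingularization, the very free curves of Koll\'ar and Szab\'o \cite{KS03}, and uniform bounds for spaces of combs and of stable maps.

We replace all of this by one explicit map. Write $a\circ b$ for the third point of $X$ on the line through $a$ and $b$, and consider
\begin{equation}\label{eq:map}
\bigl((a_1\circ b_1)\circ(a_2\circ b_2)\bigr)\circ\bigl((a_3\circ b_3)\circ(a_4\circ b_4)\bigr),
\end{equation}
where the $a_i$ run over one general tangent hyperplane section of $X$ and the $b_i$ over another. These sections are rational varieties. Because $X$ is simply connected, \eqref{eq:map} restricts on an open set to a smooth surjection with irreducible fibers. When the residue fields are large, the Lang--Weil estimate and Hensel's lemma show that it reaches every local point. This gives all orders of approximation at once.

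The strategy is closest to that of Swinnerton-Dyer. He built a rational cover of a cubic surface from chords and tangents, and proved that its generic fiber is geometrically irreducible by studying the singularities of certain curves (see the account in \cite[Section 3.1]{DSW24}). Demeio, Streeter and Winter \cite{DSW24} iterate similar constructions on del Pezzo surfaces of degree $2$ in characteristic zero, and conclude by Lang--Weil and Hensel as we do. The use of simple connectedness to exclude covers is familiar from work on the Hilbert property \cite{CZ17}. Joining two tangent sections is the unirationality construction of Segre, Manin and Koll\'ar \cite{Kol02}. Descent through quadratic extensions is due to Swinnerton-Dyer and is also used in \cite{Hu10,TZ18}; we prove it in full, including the lemma of Koll\'ar behind the number $11$. What we add is Lemmas \ref{lem:separable} and \ref{lem:irreducible}, which carry out the strategy in every dimension and characteristic without any study of singularities.

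\section{Preliminaries}\label{sec:pre}

\subsection{Standard facts and models}\label{sec:facts}
Irreducible spaces are nonempty by convention. We use weak approximation for open subsets of products of projective spaces, and the following facts.
\begin{enumerate}
\item[(A)] If $V$ is a smooth irreducible variety over a local field $K_v$ and $U\subset V$ is a dense Zariski open subset, then $U(K_v)$ is dense in $V(K_v)$. This follows from the implicit function theorem.
\item[(B)] A smooth cubic hypersurface of dimension at least $2$ over an algebraically closed field has no nontrivial connected finite \'etale cover, and its Picard group is torsion free. Surfaces are blow-ups of the plane, and in higher dimension these are the Lefschetz theorems \cite[Expos\'e XII]{SGA2}.
\item[(C)] Let $W\to Y$ be a morphism of varieties over a finite field $k$ whose fibers over $Y(\bar k)$ are all irreducible. Then $W(k')\to Y(k')$ is surjective for every sufficiently large finite extension $k'/k$. This follows from the Lang--Weil estimate \cite{LW54}, \cite[Theorem 7.7.1]{Poo17}.
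\end{enumerate}

In Sections \ref{sec:cubic} and \ref{sec:del}, $S$ is a finite nonempty set of places satisfying the hypothesis of the theorem being proved. The residue fields are denoted by $k_v$, and $R\subset K$ is the ring of elements integral at $S$, a semilocal principal ideal domain. For a finite extension $L/K$, \emph{approximation holds over $L$} means that $X_L$ satisfies weak approximation at the places above $S$.

We may choose coordinates in which the closure $\mcX$ of $X$ in projective space over $R$ is smooth, del Pezzo surfaces being embedded anticanonically. Indeed, let $\mcY$ be a good model at $v$. It is regular and its closed fiber is a principal prime divisor, so $\Pic\mcY=\Pic X_{K_v}$. Thus $\OO(1)$ extends to a line bundle $M$ with $M^{1-n}\cong\omega_{\mcY/\OO_v}$, where $n=\dim X$. On the closed fiber $M\cong\OO(1)$, using (B) if $n>2$. Since $H^1(\OO(1))=0$ there, its sections lift and embed $\mcY$. This gives suitable coordinates over each $K_v$, and any sufficiently close coordinates over $K$ will do.

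\subsection{Chords and tangents}\label{sec:chords}
Let $X=\{F=0\}\subset\PP^{n+1}$ be a smooth cubic with $n\geq2$, and let $T_a\subset\PP^{n+1}$ be the tangent hyperplane at $a$. The Gauss map $\gamma\colon a\mapsto T_a$ is given by quadrics with no common zero on $X$, so it is finite. For $a,b\in X$ we have
\[
F(sa+tb)=st(\alpha s+\beta t),\qquad \alpha=dF_a(b),\quad \beta=dF_b(a).
\]
Hence
\begin{equation}\label{eq:chord}
a\circ b=[\beta a-\alpha b]
\end{equation}
is a morphism where $(\alpha,\beta)\neq(0,0)$. We call $(a,b)$ \emph{transversal} if $\alpha\beta\neq0$, that is, if $b\notin T_a$ and $a\notin T_b$. Equivalently, $a$ and $b$ span a line which meets $X$ in exactly three points; such a line is also called transversal.

The triples $(a,b,a\circ b)$ with $(a,b)$ transversal form a variety $\Gamma\subset X^3$ which is invariant under permutations. Each projection $\Gamma\to X^2$ is an open immersion, so each projection $\Gamma\to X$ is smooth. For fixed $b$, the map $a\mapsto a\circ b$ is an involution of the open set
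\[
X_b=\{a\in X: (a,b)\text{ is transversal}\}.
\]

Given $p\in X$, choose coordinates with $p=(1:0:\dots:0)$ and $T_p=\{x_{n+1}=0\}$, so that
\begin{equation}\label{eq:coord}
F=x_0^2x_{n+1}+x_0Q(x_1,\dots,x_{n+1})+G(x_1,\dots,x_{n+1}).
\end{equation}
Put
\[
C_p=\{a\in X\cap T_p: p\notin T_a\}.
\]
It is defined by $x_{n+1}=0$, $Q\neq0$ and $x_0=-G/Q$. Projection from $p$ therefore identifies it with an open subset, possibly empty, of the space $\PP^{n-1}$ of tangent lines at $p$. These constructions apply equally to $\mcX$ and its $R$-points.

\begin{lem}[cf.\ \cite{Kol02}]\label{lem:transversal}
For every $p\in X$ the variety $X_p$ is nonempty.
\end{lem}

\begin{proof}
A general $a\in X$ is not in $T_p$. If $p\in T_a$ for all $a$, then the quadric $\partial F/\partial x_0=2x_0x_{n+1}+Q$ vanishes on $X$ and so is zero. The characteristic is then $2$. The other $n+1$ partial derivatives have a common zero in $\PP^{n+1}$, which by Euler's formula is a singular point of $X$.
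\end{proof}

\section{Proof of Theorem \ref{thm:good}}\label{sec:cubic}

\subsection{Construction of a smooth map with irreducible fibers}
In this subsection $X$ is a smooth cubic of dimension $n\geq 2$ over an algebraically closed field $k$.

\begin{lem}\label{lem:separable}
There is a dense open set $\Omega\subset X\times X$ such that, for $(p,p')\in\Omega$, the map $C_p\times C_{p'}\dashrightarrow X$, $(a,b)\mapsto a\circ b$, is smooth at some transversal pair.
\end{lem}

\begin{proof}
Let $a\in C_p$ and $b\in C_{p'}$, and suppose that
\begin{equation}\label{eq:open}
(a,b)\text{ is transversal and the hyperplanes }T_p,\,T_a,\,T_{p'},\,T_b\text{ are linearly independent.}
\end{equation}
By transversality, the Zariski tangent spaces of $X$ at $a$, $b$ and $a\circ b$ project isomorphically onto $k^{n+2}/\langle a,b\rangle$. In these terms the differential of \eqref{eq:chord} is $(\dot a,\dot b)\mapsto\beta\dot a-\alpha\dot b$. The embedded tangent spaces of $C_p$ and $C_{p'}$ are $T_p\cap T_a$ and $T_{p'}\cap T_b$, and by independence they span $\PP^{n+1}$. So the map is smooth at $(a,b)$.

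The variety $I=\{(p,a):a\in C_p\}$ is open in the projectivized tangent bundle of $X$. Thus the open subset of $I\times I$ defined by \eqref{eq:open} has open image $\Omega$ in $X\times X$. It remains to see that it is nonempty. A solution on a smooth linear section of $X$ is a solution on $X$, so we may assume $n=2$.

The divisor $\bar I=\{(p,a):a\in T_p\}\subset X\times X$ has pure dimension $3$. The complement of $I$ in it consists of the diagonal and the pairs lying on one of the $27$ lines, and has dimension $2$. Hence $I$ is dense in $\bar I$, and it is enough to satisfy \eqref{eq:open} on $\bar I\times\bar I$. Take skew lines $m,m'\subset X$ and general points $p,a\in m$ and $p',b\in m'$. Since $\gamma$ is finite, $T_p\cap T_a=m$ and $T_{p'}\cap T_b=m'$, so the four planes are independent. Neither $T_a$ nor $T_b$ contains both lines, so the general pair $(a,b)$ is transversal.
\end{proof}

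Given a smooth morphism $\phi\colon V\to X$, define
\[
V_2=\{(s,t)\in V\times V:(\phi(s),\phi(t))\text{ is transversal}\},\qquad
\phi_2(s,t)=\phi(s)\circ\phi(t).
\]
The morphism $\phi_2$ is smooth, being a composite of smooth morphisms $V_2\to\Gamma\to X$. Applying the same operation to $\phi_2$ gives a smooth morphism $\phi_4\colon V_4\to X$, with $V_4$ open in $V^4$.

\begin{lem}\label{lem:irreducible}
If $V$ is irreducible, then the general fiber of $\phi_2$ and every fiber of $\phi_4$ are irreducible.
\end{lem}

\begin{proof}
Let $Z$ and $Y$ be the normalizations of $X$ in the algebraic closures of $k(X)$ in $k(V)$ and in $k(V_2)$, respectively. They are finite over $X$. Since $V_2$ is normal, $\phi_2$ factors through $Y$. Since $\phi$ is smooth, $Z\to X$ is separable, hence \'etale over a dense open set $U$.

We claim that $Y\to X$ is \'etale over every $c\in X(k)$. By Lemma \ref{lem:transversal} there is a triple $(a,b,c)\in\Gamma$ with $a\in U$ and $b=\phi(t)$ for some $t\in V(k)$. Let $\sigma$ be the involution $u\mapsto u\circ b$ of $X_b$, which exchanges $a$ and $c$, and let $Y'\to X_b$ be the pullback of $Y$ by $\sigma$. The restriction of $\phi_2$ to $\phi^{-1}(X_b)\times\{t\}$ is $\sigma\phi$. So $\sigma\phi$ lifts to $Y$, which means that $\phi$ lifts to $Y'$ over $X_b$. The lift is dominant, because $\phi$ is dominant and $Y'$ is irreducible and finite over $X_b$. Thus $k(Y')$ is a finite extension of $k(X)$ inside $k(V)$, and so $k(Y')\subset k(Z)$. As $Y'$ is normal, it is \'etale over $a\in U$. This proves the claim.

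By (B) we conclude that $Y=X$, so $k(X)$ is algebraically closed in $k(V_2)$. Hence the generic fiber of $\phi_2$ is geometrically irreducible, and so is the general fiber.

The fiber $\phi_4^{-1}(c)$ is the pullback of $\phi_2\times\phi_2$ along the map $X_c\to X\times X$, $a\mapsto(a,a\circ c)$. It is smooth over the irreducible variety $X_c$, and its fiber $\phi_2^{-1}(a)\times\phi_2^{-1}(a\circ c)$ over a general $a$ is irreducible. Smooth maps are open, so $\phi_4^{-1}(c)$ is irreducible.
\end{proof}

\subsection{The descent and the conclusion}
The next statement is Koll\'ar's \cite[Lemma 9.4]{Kol08}, with the bound as corrected in \cite{Hu10}.

\begin{lem}\label{lem:finite}
Let $X$ be a smooth cubic of dimension $n\geq2$ over $k=\FF_q$, with $q\geq11$, and let $y\in X(k)$. Then some $k$-line meets $X$ exactly in $y$ and a closed point of degree $2$.
\end{lem}

\begin{proof}
Take coordinates \eqref{eq:coord} at $y$ and set $x_{n+1}=1$. We get an absolutely irreducible polynomial
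\[
f(t,w)=t^2+Q(w)t+G(w),\qquad w=(x_1,\dots,x_n),\quad \deg Q\leq2,\quad\deg G\leq3.
\]
The lines through $y$ not contained in $T_y$ are obtained by fixing $w$. Suppose the lemma fails, so that $f(t,w)$ has a root in $k$ for each $w\in k^n$. The discriminant $D=Q^2-4G$ is nonzero by Lemma \ref{lem:transversal}, and its degree is at most $4<q$. After a translation, $D(0)\neq0$.

By Hensel's lemma $f$ has a root $\rho\in k[[w]]$. Let $P$ be the sum of its terms of degree at most $2$. The polynomial $f(P(w),w)$ is nonzero of degree at most $4$, so it is nonzero at some $e\in k^n$. Then $g(t,s)=f(t,se)$ is absolutely irreducible. For otherwise both of its roots would lie in $\bar k[s]$, and would have degree at most $2$ by comparison of leading terms. This would give $\rho(se)=P(se)$, contrary to the choice of $e$.

Since $D(se)$ has at most four zeros, the affine curve $g=0$ has at least $2q-4$ points over $k$. Its projective closure is geometrically integral, and is either a conic or a cubic passing through the point $y$ at infinity. A conic has $q+1$ points, a singular cubic at most $q+2$, and a smooth cubic at most $q+1+2\sqrt q$. In all cases $2q-4\leq q+2\sqrt q$, which is false for $q\geq11$.
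\end{proof}

We return to the cubic $X/K$ of Theorem \ref{thm:good} and its model $\mcX/R$.

\begin{lem}\label{lem:descent}
Let $L/K$ be a separable quadratic extension unramified at $S$. If approximation holds over $L$, then it holds over $K$.
\end{lem}

\begin{proof}
Write $a\mapsto\bar a$ for conjugation. The formula $\tau_v(a)=a\circ\bar a$ defines a continuous map to $X(K_v)$ on the open subset of $X(L\otimes K_v)$ where $(a,\bar a)$ is transversal. The same formula takes $L$-points to $K$-points. So it suffices to show that $\tau_v$ is surjective for each $v\in S$. Let $y\in X(K_v)=\mcX(\OO_v)$.

If $v$ splits, choose $a\in X_y(K_v)$ by (A) and Lemma \ref{lem:transversal}. Then $\tau_v$ sends $(a,a\circ y)\in X(K_v)^2$ to $y$.

If $v$ is inert, apply Lemma \ref{lem:finite} to the reduction of $y$, and lift the line to an $\OO_v$-line through $y$. By Hensel's lemma its two other points on $X$ are conjugate over the unramified quadratic extension of $K_v$, which is $L\otimes K_v$. Either point is sent to $y$.
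\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:good}]
By Lemma \ref{lem:descent} we may, finitely often, replace $K$ by a separable quadratic extension unramified at $S$, and $S$ by the set of places above it. The hypotheses are preserved. By the Chinese remainder theorem there is such an extension inert at every place of $S$. Hence we may make all the residue fields as large as we wish, without changing the geometric closed fibers of $\mcX$.

Let $x\in X(K)=\mcX(R)$, and let $\Omega_v$ be the open set of Lemma \ref{lem:separable} for $\mcX_{\bar k_v}$. Two general lines through the reduction of $x$ are transversal, and the four pairs formed by a residual point of the first and a residual point of the second lie in $\Omega_v$. After enlarging the residue fields, we can choose such lines over each $k_v$. Lift them to two $R$-lines through $x$. Their residual intersections with $\mcX$ are finite \'etale of degree $2$ over $R$. After at most two more quadratic extensions unramified at $S$, we therefore have points $p,p'\in\mcX(R)$ for which the conclusion of Lemma \ref{lem:separable} holds on every geometric closed fiber.

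Let $V\subset C_p\times_R C_{p'}$ be the open subscheme of transversal pairs at which $\phi(a,b)=a\circ b$ is smooth. Smoothness of a morphism between smooth $R$-schemes can be tested on fibers. So the closed fibers of $V$ are nonempty open subsets of $\PP^{n-1}\times\PP^{n-1}$. Form $\phi_4\colon V_4\to\mcX$ over $R$; this is the map \eqref{eq:map}. It is smooth, and by Lemma \ref{lem:irreducible} its fibers over $\mcX(\bar k_v)$ are irreducible.

Enlarge the residue fields once more. By (C), $V_4(k_v)\to\mcX(k_v)$ is then surjective for every $v\in S$. By Hensel's lemma so is
\[
V_4(\OO_v)\longrightarrow\mcX(\OO_v)=X(K_v).
\]
Since $V_4$ is open in $(\PP^{n-1}_R)^8$, the set $V_4(K)$ is dense in $\prod_{v\in S}V_4(K_v)$. Its image is therefore dense in $\prod_{v\in S}X(K_v)$.
\end{proof}

\section{Proof of Theorem \ref{thm:del}}\label{sec:del}

Blowing up a point off the $16$ lines turns a del Pezzo surface $X\subset\PP^4$ of degree $4$ into a smooth cubic surface. As noted in \cite{TZ18}, the obstacle to using this is that the point may reduce onto a line. One cubic extension removes the obstacle. We need the following refinement of \cite[Proposition 4.1]{TZ18}.

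\begin{lem}\label{lem:plane}
Let $X\subset\PP^4$ be a del Pezzo surface of degree $4$ over $k=\FF_q$, with $q\geq13$, and let $y\in X(k)$. Then some $k$-plane meets $X$ transversally in $y$ and a closed point of degree $3$ lying on none of the $16$ lines.
\end{lem}

\begin{proof}
By the class formula \cite{Kat73}, the hyperplanes with singular section form an irreducible hypersurface whose degree divides
\[
c_2(X)+2K_X\cdot H+3H^2=8-8+12=12,
\]
where $H$ is the hyperplane class. This hypersurface is not the set of all hyperplanes through $y$. For otherwise $y$ would lie in the tangent plane at every point $a$, and the line $ay$ would lie in both quadrics defining $X$, giving infinitely many lines. Since $q>12$, some $k$-hyperplane through $y$ cuts out a smooth curve $E$, of genus one.

Take $y$ as the origin of $E$ and let $\pi$ be the Frobenius endomorphism. There is a point $h\in E(k)$ such that four points of $E$ are cut out by a plane exactly when their sum is $h$. Every solution $a\in E(\bar k)$ of
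\[
a+\pi a+\pi^2a=h
\]
satisfies $(1-\pi^3)a=(1-\pi)h=0$. The isogeny $1+\pi+\pi^2$ is separable, so the number of solutions is its degree, namely
\[
\frac{|E(\FF_{q^3})|}{|E(\FF_q)|}\geq\frac{(q^{3/2}-1)^2}{(q^{1/2}+1)^2}>25.
\]
At most $9$ solutions are rational over $k$, since those satisfy $3a=h$. At most $16$ lie on lines. For any other solution, the divisor formed by $y,a,\pi a,\pi^2a$ is cut out by the required plane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:del}]
Let $x\in\mcX(R)$. Apply Lemma \ref{lem:plane} to its reductions, and lift the planes to an $R$-plane through $x$. The residual intersection is finite \'etale of degree $3$ over $R$. It defines a separable cubic extension $L/K$, inert at every $v\in S$, and a point of $X(L)$ whose reductions lie on no line. The blow-up of $X_L$ at this point is a smooth cubic surface with a rational point. It has good reduction above $S$, as one sees by blowing up the corresponding section of the model. Theorem \ref{thm:good} applies to it, and the blow-down is surjective on local points. So approximation holds for $X$ over $L$.

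We descend by planes, as in \cite{TZ18}. Consider the open set of points $a\in X(L\otimes K_v)$ whose three conjugates span a plane transversal to $X$, and let $\tau_v(a)\in X(K_v)$ be the fourth point of $X$ on that plane. This construction is continuous and takes $L$-points to $K$-points, so again it suffices to show that $\tau_v$ is surjective.

Given $y\in X(K_v)$, lift the plane provided by Lemma \ref{lem:plane} to an $\OO_v$-plane through $y$. Its other three points on $X$ are conjugate over the unramified cubic extension $L\otimes K_v$. They are not collinear, since a line through three points of $X$ lies in $X$. Each of them is therefore sent to $y$.
\end{proof}

\section{Proof of Theorem \ref{thm:high}}\label{sec:high}

Like the proof in \cite{TZ18}, ours uses Madore's idea \cite{Mad08} of taking a point on two tangent hyperplane sections. We need such points only over the completions.

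We use three known results. A cubic form in at least $10$ variables over a non-real local field has a nontrivial zero \cite{Lan52,Lew52}. So does a nonsingular cubic form in at least $10$ variables over a global field \cite{Lan52,BV14}. A smooth cubic hypersurface of dimension at least $2$ with a rational point is unirational \cite[Theorem 1]{Kol02}. Thus, for $X/K$ as in Theorem \ref{thm:high}, the set $X(K)$ is Zariski dense.

Call a pair $(y,z)\in X\times X$ \emph{good} if it is transversal, the Gauss map $\gamma$ is unramified at $y$, and $X\cap T_y\cap T_z$ is smooth of dimension $n-2$. These conditions are open.

\begin{lem}\label{lem:goodpair}
A general pair is good.
\end{lem}

\begin{proof}
The degree of $X\to\gamma(X)$ divides $3\cdot2^n$. So this map is separable, and $\gamma$ is unramified at a general $y$. By Euler's formula the $n+2$ partial derivatives of $F$ have no common zero in $\PP^{n+1}$. They are therefore linearly independent, and the hypersurface $\gamma(X)$ is not a hyperplane. Hence, for general $y$, it is not a cone with vertex $\gamma(y)$. Fix such a $y$.

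The section $X\cap T_y$ is singular only on the finite set $\gamma^{-1}(\gamma(y))$, which a general $T_z$ avoids by Lemma \ref{lem:transversal}. If $X\cap T_y\cap T_z$ is singular at another point $u$, then $\gamma(z)$ lies on the line joining $\gamma(y)$ to $\gamma(u)$. As $u$ varies in $X\cap T_y$, these lines sweep out a cone with vertex $\gamma(y)$ and dimension at most $n$. Its closure does not contain $\gamma(X)$, so it does not contain $\gamma(z)$ for general $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Let $y_v\in X(K_v)$ be given for $v$ in a finite nonempty set of non-real places. By Lemma \ref{lem:goodpair} and Zariski density, there is a point $x\in X(K)$ such that $(y,x\circ y)$ is good for general $y\in X_x$. By (A) we may assume that $y_v\in X_x$ and that $(y_v,z_v)$ is good, where $z_v=x\circ y_v$.

We first choose two tangent lines over each $K_v$. Take coordinates \eqref{eq:coord} at $y_v$, and restrict $Q$ and $G$ to $x_{n+1}=0$. The bilinear form of $Q$ represents the differential of $\gamma$, so $Q$ is nondegenerate in $n\geq10$ variables. It is therefore isotropic over $K_v$. It does not divide $G$, because $X\cap T_{y_v}$ has finitely many singular points and so is irreducible. By (A), $Q$ has a zero over $K_v$ at which $G\neq0$. This gives a line $m_v$ with
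\[
m_v\cdot X=3y_v.
\]
Next, the smooth cubic $X\cap T_{y_v}\cap T_{z_v}\subset\PP^{n-1}$ has a $K_v$-point. Its points outside $C_{y_v}$ satisfy $Q=0$, and $Q$ is nonzero on $T_{y_v}\cap T_{z_v}$ because $y_v\notin T_{z_v}$. So $C_{y_v}$ contains a dense open subset of this cubic. Since $\gamma$ is generically unramified, we may have chosen $x$ and $y_v$ so that it is also unramified at $z_v$, and then the same holds for $C_{z_v}$. By (A) there is a $K_v$-point $u_v\in C_{y_v}\cap C_{z_v}$. The line $m_v'$ through $z_v$ and $u_v$ satisfies
\[
m_v'\cdot X=2z_v+u_v.
\]
Moreover \eqref{eq:chord} is defined at $(y_v,u_v)$, where $\alpha=0$ and $\beta\neq 0$, and it gives $y_v\circ u_v=y_v$.

Now choose a $K$-line through $x$ which is close to the line $xy_v$ for each $v$. Its residual intersection with $X$ is a point $p\in X(L)$, where $L$ is an \'etale quadratic $K$-algebra. We have $L\otimes K_v=K_v\times K_v$, and $p$ is close to $(y_v,z_v)$. The tangent bundle is locally trivial, so over $L\otimes K_v$ there is a tangent line at $p$ close to $(m_v,m_v')$. By weak approximation on $\PP^{n-1}_L$, one tangent line over $L$ has this property for all $v$.

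The residual point of a tangent line not contained in $X$ varies continuously. So the residual point $a\in X(L)$ of our line is close to $(y_v,u_v)$. Hence $a\circ\bar a\in X(K)$ is as close as we wish to $y_v\circ u_v=y_v$ for each $v$.
\end{proof}

\begin{thebibliography}{DSW24}

\bibitem[BV14]{BV14} T.~D. Browning and P.~Vishe, \emph{Cubic hypersurfaces and a version of the circle method for number fields}, Duke Math. J. \textbf{163} (2014), 1825--1883.

\bibitem[BV15]{BV15} T.~D. Browning and P.~Vishe, \emph{Rational points on cubic hypersurfaces over $\FF_q(t)$}, Geom. Funct. Anal. \textbf{25} (2015), 671--732.

\bibitem[CZ17]{CZ17} P.~Corvaja and U.~Zannier, \emph{On the Hilbert property and the fundamental group of algebraic varieties}, Math. Z. \textbf{286} (2017), 579--602.

\bibitem[DSW24]{DSW24} J.~Demeio, S.~Streeter and R.~Winter, \emph{Weak weak approximation and the Hilbert property for degree-two del Pezzo surfaces}, Proc. Lond. Math. Soc. \textbf{128} (2024); arXiv:2303.09299.

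\bibitem[HT06]{HT06} B.~Hassett and Yu.~Tschinkel, \emph{Weak approximation over function fields}, Invent. Math. \textbf{163} (2006), 171--190.

\bibitem[Hu10]{Hu10} Y.~Hu, \emph{Weak approximation over function fields of curves over large or finite fields}, Math. Ann. \textbf{348} (2010), 357--377.

\bibitem[Kat73]{Kat73} N.~Katz, \emph{Pinceaux de Lefschetz: th\'eor\`eme d'existence}, SGA 7 II, Expos\'e XVII, Lecture Notes in Math. 340, Springer, 1973.

\bibitem[Kol02]{Kol02} J.~Koll\'ar, \emph{Unirationality of cubic hypersurfaces}, J. Inst. Math. Jussieu \textbf{1} (2002), 467--476.

\bibitem[Kol08]{Kol08} J.~Koll\'ar, \emph{Looking for rational curves on cubic hypersurfaces}, in: Higher-dimensional geometry over finite fields, IOS Press, 2008, 92--122.

\bibitem[KS03]{KS03} J.~Koll\'ar and E.~Szab\'o, \emph{Rationally connected varieties over finite fields}, Duke Math. J. \textbf{120} (2003), 251--267.

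\bibitem[Lan52]{Lan52} S.~Lang, \emph{On quasi algebraic closure}, Ann. of Math. \textbf{55} (1952), 373--390.

\bibitem[LW54]{LW54} S.~Lang and A.~Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem[Lew52]{Lew52} D.~J. Lewis, \emph{Cubic homogeneous polynomials over $p$-adic number fields}, Ann. of Math. \textbf{56} (1952), 473--478.

\bibitem[Mad08]{Mad08} D.~Madore, \emph{\'Equivalence rationnelle sur les hypersurfaces cubiques de mauvaise r\'eduction}, J. Number Theory \textbf{128} (2008), 926--944.

\bibitem[Poo17]{Poo17} B.~Poonen, \emph{Rational points on varieties}, Grad. Stud. Math. 186, Amer. Math. Soc., 2017.

\bibitem[SS91]{SS91} P.~Salberger and A.~N. Skorobogatov, \emph{Weak approximation for surfaces defined by two quadratic forms}, Duke Math. J. \textbf{63} (1991), 517--536.

\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

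\bibitem[Ski97]{Ski97} C.~M. Skinner, \emph{Forms over number fields and weak approximation}, Compositio Math. \textbf{106} (1997), 11--29.

\bibitem[SD01]{SD01} P.~Swinnerton-Dyer, \emph{Weak approximation and $R$-equivalence on cubic surfaces}, in: Rational points on algebraic varieties, Progr. Math. 199, Birkh\"auser, 2001, 357--404.

\bibitem[TZ18]{TZ18} Z.~Tian and L.~Zhang, \emph{Weak approximation for cubic hypersurfaces and degree $4$ del Pezzo surfaces}, Int. Math. Res. Not. IMRN (2018); arXiv:1511.08156.

\end{thebibliography}

\end{document}
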